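\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb,tikz}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\YD}{Y\!\Delta}
\tikzset{vx/.style={circle,draw,fill=white,inner sep=0pt,
  minimum size=4.2mm,font=\scriptsize}}

\begin{document}
\title{Two Polyhedra Suffice for Eleven Planar Emulators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Chimani, Derka, Hlin\v{e}n\'y and Klus\'a\v{c}ek, extending a result of Rieck
and Yamashita, showed that eleven of the forbidden minors for the projective
plane have finite planar emulators. Their proof rests on a series of individual
constructions, several of them with more than a hundred vertices. We give a
short, self-contained proof. One new construction on the truncated octahedron
handles $K_7-C_4$, $\ca D_3$, $\ca E_5$ and $\ca F_1$ together. The other seven
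graphs follow from one gluing lemma on the cuboctahedron, applied to three known
tiles. No step requires inspecting the drawing of a whole emulator.
\end{abstract}

\section{Introduction}

A {\em planar emulator} of a graph $G$ is a finite planar graph whose vertices
are labelled by vertices of $G$, so that the labels around any vertex labelled
$u$ are precisely the neighbors of $u$ in~$G$. A label may occur more than once
around a vertex. If this never happens, the emulator is a {\em planar cover}.

Emulators were introduced by Fellows~\cite{fellows}, and planar covers were
studied independently by Negami. Every graph embeddable in the projective plane
has a planar cover, and Negami~\cite{negami} conjectured that no other connected
graph has one; see~\cite{anp} for recent work on this problem. The same was
expected of emulators until Rieck and Yamashita~\cite{ry} found two
counterexamples. Chimani, Derka, Hlin\v{e}n\'y and Klus\'a\v{c}ek~\cite{cdhk}
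then found nine more among the forbidden minors for the projective plane. The
subject of this paper is a simpler proof for all eleven graphs.

The main saving concerns $K_7-C_4$ and its relatives $\ca D_3$, $\ca E_5$,
$\ca F_1$. In~\cite{cdhk}, an emulator of $K_7-C_4$ is built first. For the
relatives, half of it is fitted with new cells, surrounded by eight correcting
cells and doubled, and four remaining holes are filled. This is done in one way
for $\ca D_3$ and $\ca F_1$ and in another for $\ca E_5$, and the results are
given as drawings with $126$ to $142$ vertices. We replace all of this by one
local rule applied to the edges of a truncated octahedron.

Section~\ref{sec:emul} describes the graphs, states the theorem and says which
ideas come from earlier work. Section~\ref{sec:basic} proves two elementary
lemmas, and Section~\ref{sec:construct} contains the constructions.

\section{On Emulators of the Projective Forbidden Minors}
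\label{sec:emul}

All graphs are finite and simple.

\begin{definition}
A {\em $G$-labelled graph} is a graph $H$ with a homomorphism $H\to G$, whose
values are called {\em labels}. A vertex of $H$ {\em sees} the labels of its
neighbors. A vertex labelled $u$ {\em misses} those neighbors of $u$ in $G$
which it does not see, and it is {\em satisfied} if it misses none.
A {\em planar emulator} of a connected graph $G$ is a nonempty planar
$G$-labelled graph in which every vertex is satisfied.
\end{definition}

Since $G$ is connected, every label occurs in an emulator.
A {\em $\YD$-transformation} at a vertex of degree $3$ deletes that vertex and
makes its neighbors pairwise adjacent.

There are $32$ connected forbidden minors for the projective
plane~\cite{archdeacon,ghw}. Twenty of them have no planar emulator, and the
case of $K_{4,4}-e$ is left open in~\cite{cdhk}. The remaining eleven are as
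follows. Put $\Gamma=\ZZ_2^2$.

\begin{itemize}
\item
$\ca E_2$ has a {\em core vertex} for each element of $\Gamma$, a
{\em bi-vertex} for each two-element subset of $\Gamma$, and a vertex $x$. Each
bi-vertex is adjacent to its two elements and to~$x$. Applying
$\YD$-transformations at one, two, three or four core vertices gives $\ca D_2$,
$\ca C_3$, $\ca B_7$ or $K_{1,2,2,2}$, respectively.
\item
$K_{4,5}-4K_2$ has vertices $c$ and $\bar c$ for $c\in\Gamma$, and a vertex $x$.
Each $c\in\Gamma$ is adjacent to $x$ and to all $\bar k$ with $k\ne c$.
\item
$\ca C_4$ consists of the $6$-cycle on $\ZZ_6$, a vertex $p$ adjacent to
$0,2,4$, a vertex $q$ adjacent to $1,3,5$, and a vertex $x$ adjacent to all
of~$\ZZ_6$.
\item
$K_7-C_4$ consists of a triangle $123$ and two disjoint edges $AB$, $CD$ whose
ends are all adjacent to $1,2,3$. For $s,t\in\{1,2\}$, let $G_{s,t}$ arise from
it by deleting the edges of the triangles $ABs$ and $CDt$, and adding a vertex
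$Y$ adjacent to $A,B,s$ and a vertex $Z$ adjacent to $C,D,t$. Then
$\ca E_5$ is $G_{1,1}$ without the edge $23$, and $\ca F_1$ is $G_{1,2}$ without
the edges $13$ and $23$. A $\YD$-transformation at $Z$ turns $\ca E_5$
into~$\ca D_3$.
\end{itemize}

\begin{theorem}[\cite{cdhk}; the first two graphs are due to~\cite{ry}]
\label{thm:main}
Each of the graphs $K_{4,5}-4K_2$, $K_{1,2,2,2}$, $\ca B_7$, $\ca C_3$,
$\ca C_4$, $\ca D_2$, $\ca E_2$, $K_7-C_4$, $\ca D_3$, $\ca E_5$, $\ca F_1$ has
a planar emulator.
\end{theorem}

Our proof uses no result of these two papers, but it borrows several of their
ideas. The arrangement of eight triangles on a cuboctahedron and the tile for
$K_{4,5}-4K_2$ come from~\cite{ry}. The emulator of $\ca E_2$ and the tile for
$\ca C_4$ come from~\cite{cdhk}. For these graphs our contribution is only a
common lemma and formulas for placing the tiles, which reduce each verification
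to a few lines. Filling a skeleton labelled $1,2,3$ with small cells is also an
idea of~\cite{cdhk}. The skeleton and the rule in
Proposition~\ref{prop:G} are, to our knowledge, new.

\section{Basic Tools for Emulators}
\label{sec:basic}

The first lemma is the easy case of closure properties due to Fellows
(see~\cite{cdhk}). His general result on $\YD$-transformations requires an
argument for lowering degrees, which we do not need.

\begin{lemma}\label{lem:closure}
Let $H$ be a planar emulator of $G$.
\begin{enumerate}
\item[a)] Every connected spanning subgraph of $G$ has a planar emulator.
\item[b)] Let $X$ be an independent set of degree-$3$ vertices of $G$, and
suppose that all vertices of $H$ with labels in $X$ have degree~$3$. Then the
graph obtained from $G$ by $\YD$-transformations at the vertices of $X$ has a
planar emulator.
\end{enumerate}
\end{lemma}

\begin{proof}
For a), delete the edges of $H$ that map to deleted edges of $G$. For b), apply
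a $\YD$-transformation at every vertex of $H$ with label in $X$. These vertices
are independent, and the operation preserves planarity. If $y\in X$ has
neighbors $u,u',u''$, then each vertex labelled $u$ had a neighbor labelled $y$,
whose other two neighbors were labelled $u'$ and $u''$. So it now sees $u'$
and~$u''$, as required.
\qed\end{proof}

Fix a vertex $x$ of $G$. A {\em tile} is a $G$-labelled graph drawn without
crossings in a closed triangle, with a vertex at each corner, such that every
other vertex is satisfied, except that vertices on the boundary may miss~$x$.
We number the corners by $d\in\ZZ_3$, and call the closed side opposite to
corner $d$ {\em side $d$}.

Consider the cube with vertex set $\{0,1\}^3$ and coordinates indexed by
$\ZZ_3$. Write $v+e_d$ for the neighbor of $v$ in direction $d$, and $|v|$ for
the number of ones in $v$. A {\em $d$-face} is a set of four vertices with the
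same $d$-th coordinate.

\begin{lemma}\label{lem:cube}
Let $T_v$, $v\in\{0,1\}^3$, be tiles such that, for each $d\in\ZZ_3$:
\begin{enumerate}
\item[(i)] for every $v$, corner $d$ has the same label in $T_v$ and in
$T_{v+e_d}$, and no label other than $x$ is missed by it in both tiles;
\item[(ii)] for every $d$-face $F$, each neighbor of $x$ occurs as a label on
side $d$ of some $T_v$ with $v\in F$.
\end{enumerate}
Then $G$ has a planar emulator composed of these tiles and six vertices labelled
$x$, in which the interior vertices of the tiles keep their degrees.
\end{lemma}

\begin{proof}
The midpoints of the edges of the cube span a cuboctahedron, which has a
triangle at each vertex of the cube and a square in each face. Draw $T_v$ in the
triangle at $v$, reflected if necessary, with corner $d$ at the midpoint between
$v$ and $v+e_d$. Identify coinciding corners. The square in a $d$-face $F$ is
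then bounded by the sides $d$ of the tiles $T_v$, $v\in F$. Put a vertex
labelled $x$ inside each square, and join it to all vertices on the boundary of
the square whose labels are neighbors of $x$. The new vertices are satisfied
by~(ii). No vertex misses $x$ any more, so the others are satisfied by~(i) and
the definition of a tile.
\qed\end{proof}

\section{Constructing the Planar Emulators}
\label{sec:construct}

We apply Lemma~\ref{lem:cube} three times, and then give the construction on the
truncated octahedron. The figures are only illustrations; everything is
specified in the text.

Let $\alpha_0,\alpha_1,\alpha_2$ be the nonzero elements of $\Gamma$, indexed by
$\ZZ_3$. The sum of any two of them is the third. Put
$c(v)=v_0\alpha_0+v_1\alpha_1+v_2\alpha_2$. Then $c(v+e_d)=c(v)+\alpha_d$, and
$c$ takes all four values on every face of the cube.

\begin{figure}[tb]\centering
\begin{tikzpicture}[scale=.95]
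\draw[dotted] (90:2)--(210:2)--(330:2)--cycle;
\draw (90:1.1)--(150:1)--(210:1.1)--(270:1)--(330:1.1)--(30:1)--cycle;
\foreach \ang/\co/\mi in {90/i/jk,210/j/ik,330/k/ij}{
  \draw (\ang:1.1)--(\ang:2);
  \node[vx] at (\ang:2) {$c\co$};
  \node[vx] at (\ang:1.1) {$\co$};
  \node[vx] at (\ang+180:1) {$\mi$};}
\end{tikzpicture}\qquad\qquad
\begin{tikzpicture}[scale=.95]
\draw (90:2)--(210:2)--(330:2)--cycle;
\foreach \ang/\co in {90/i,210/j,330/k}{
  \draw (0,0)--(\ang+180:1);
  \node[vx] at (\ang:2) {$\bar{\co}$};
  \node[vx] at (\ang+180:1) {$\co$};}
\node[vx] at (0,0) {$\bar c$};
\end{tikzpicture}

\begin{tikzpicture}[scale=.9]
\foreach \ang in {0,120,240}{\begin{scope}[rotate=\ang]
  \draw (-3.464,-2)--(3.464,-2) (-1.732,-1)--(1.732,-1);
  \foreach \n in {-3,...,3}{\draw (.866*\n,-2)--(.577*\n,-1);}
  \foreach \n in {-1,0,1,3}{\draw[gray] (0,0)--(.577*\n,-1);}
\end{scope}}
\foreach \ang/\ta/\tb/\tc/\td/\te/\tf in
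  {0/2/1/0/3/5/4,120/4/3/2/5/1/0,240/0/5/4/1/3/2}{\begin{scope}[rotate=\ang]
  \foreach \n/\lab in {-4/p,-3/\ta,-2/\tb,-1/\tc,0/p,1/\ta,2/\tb,3/\tc}
    {\node[vx] at (.866*\n,-2) {$\lab$};}
  \foreach \n/\lab in {-3/\td,-2/q,-1/\te,0/\tf,1/\td,2/q}
    {\node[vx] at (.577*\n,-1) {$\lab$};}
\end{scope}}
\node[vx] at (0,0) {$x$};
\end{tikzpicture}
\caption{The tiles for $\ca E_2$ and $K_{4,5}-4K_2$ (top, with
$\Gamma=\{c,i,j,k\}$), and for $\ca C_4$ (bottom).}
\label{fig:tiles}
\end{figure}

\subsubsection*{Planar emulator for $\ca E_2$.}
Write $c=c(v)$, and let $T_v$ be $\ca E_2$ with $x$ and $c$ deleted. This is a
hexagon with three pendant vertices (Fig.~\ref{fig:tiles}). Put the pendant
bi-vertex $\{c,c+\alpha_d\}$ at corner $d$, the bi-vertex
$\{c+\alpha_{d+1},c+\alpha_{d-1}\}$ in the middle of side $d$, and the three
core vertices in the interior. This is a tile.

Corner $d$ has the label $\{c,c+\alpha_d\}$ in both $T_v$ and $T_{v+e_d}$. It
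sees $c+\alpha_d$ in the former and $c$ in the latter, which proves~(i). The
three bi-vertices on a side have the three differences
$\alpha_0,\alpha_1,\alpha_2$. As $v$ runs over a face, they are translated by
all elements of $\Gamma$, so all six bi-vertices occur. This proves~(ii).

The core vertices have degree $3$ in the resulting emulator. By
Lemma~\ref{lem:closure}\,b), the graphs $\ca D_2$, $\ca C_3$, $\ca B_7$ and
$K_{1,2,2,2}$ have planar emulators as well.

\subsubsection*{Planar emulator for $K_{4,5}-4K_2$.}
Let $T_v$ again be the graph with $x$ and $c(v)$ deleted. This is a hexagon
together with a central vertex $\overline{c(v)}$. Put
\[
 k_d(v)=\begin{cases}
   c(v)+\alpha_{d+1}&\text{if $|v|$ is even,}\\
   c(v)+\alpha_{d-1}&\text{if $|v|$ is odd.}
 \end{cases}
\]
Draw the hexagon along the boundary of the triangle, with $\overline{k_d(v)}$ at
corner $d$ and $k_d(v)$ in the middle of side $d$. This is a tile, and each
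corner misses only $c(v)$. Since $\alpha_{d+1}+\alpha_{d-1}=\alpha_d$, we have
\[
  k_d(v+e_j)=k_d(v)+\alpha_j+\alpha_d \qquad (j\in\ZZ_3).
\]
For $j=d$ this says that the corner labels agree, and (i) follows from
$c(v)\ne c(v+e_d)$. For $j=d\pm1$ it says that $k_d$ changes by
$\alpha_{d\mp1}$. Hence $k_d$ takes all four values on a $d$-face, which
proves~(ii).

\subsubsection*{Planar emulator for $\ca C_4$.}
For odd $i\in\ZZ_6$, let $L_i$ be the ladder (the $2\times7$ grid) with labels
\[
\setlength{\arraycolsep}{6pt}
\begin{array}{lccccccc}
\text{outer row:}& i+1 & i & i-1 & p   & i+1 & i & i-1\\
\text{inner row:}& i+2 & q & i-2 & i+3 & i+2 & q & i-2
\end{array}
\]
It winds around the cube $\ca C_4-x$. Every vertex in its five middle columns
sees three different labels, and so misses at most $x$.

Draw $L_1,L_3,L_5$ in cyclic order in a triangle, with the outer rows on the
three sides. For each $i$, identify the last inner vertex of $L_i$ with the
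first inner vertex of $L_{i+2}$; both have the label $i-2=i+4$. Put a vertex
labelled $p$ at the corner between these two ladders, and join it to the last
outer vertex of $L_i$ and the first outer vertex of $L_{i+2}$. Finally, put a
vertex labelled $x$ in the central face, and join it to all inner vertices not
labelled~$q$.

This is a tile. Indeed, the ends of the outer rows now see $p$, each identified
vertex sees $q$, $i-1$ and $i+3$, and the central vertex sees all of $\ZZ_6$.
The corner between $L_i$ and $L_{i+2}$ sees $i-1$ and $i+3$, so it misses only
$i+1$. In other words, the corner opposite to $L_i$ misses only $i+3$.

Let $T_v$ be this tile, numbered so that side $d$ carries $L_i$ with
\[
  i\equiv 1+2(d+|v|)\pmod 6 .
\]
Along an edge of the cube $|v|$ changes by one, so the two copies of a corner
miss different labels, which proves~(i). On a face $|v|$ takes three consecutive
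values, so the sides in~(ii) carry all three ladders. Their outer rows contain
all of $\ZZ_6$, which proves~(ii).

\subsubsection*{Planar emulators for the family of $K_7-C_4$.}
All four remaining graphs are covered by the next statement.

\begin{proposition}\label{prop:G}
For all $s,t\in\{1,2\}$, the graph $G_{s,t}$ has a planar emulator in which the
vertices labelled $Y$ or $Z$ have degree~$3$.
\end{proposition}

\begin{proof}
Call $A,B$ the {\em red letters} and $C,D$ the {\em blue letters}. In $G_{s,t}$,
a red letter has the neighbors $3$, $3-s$, $Y$, and a blue letter has the
neighbors $3$, $3-t$, $Z$.

\smallskip\noindent{\em The skeleton.}
The truncated octahedron $\Pi$ is a cubic plane graph with six disjoint squares,
which cover its $24$ vertices, and eight hexagons. Along each hexagon, edges
shared with squares alternate with edges shared with hexagons. Call two opposite
squares, and their edges, {\em polar}; call the other four squares, and their
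edges, {\em equatorial}. Every hexagon has one polar and two equatorial edges.

The hexagons correspond to the faces of an octahedron, so we can color them red
and blue with adjacent hexagons colored differently. Give each equatorial edge
the color of its hexagon, and each polar edge the color opposite to that of its
hexagon. The colors then alternate around every square. Thus each vertex of
$\Pi$ lies on one red, one blue and one uncolored edge.

Assign to each colored edge a letter of its color, so that
\begin{enumerate}
\item[(1)] opposite edges of a square get different letters, and
\item[(2)] the two equatorial edges of a hexagon get different letters.
\end{enumerate}
This is possible: the pairs in (1) and the pairs in (2) form two matchings on
the set of colored edges, and a union of two matchings is bipartite.

All faces of $\Pi$ have even length, so we can label its vertices $1$ and $2$
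with adjacent vertices labelled differently. Add a {\em center} labelled $3$ to
each face, and join it to all vertices of that face.

\begin{figure}[tb]\centering
\begin{tikzpicture}
\foreach \sh/\pol in {0/0,6/1}{\begin{scope}[xshift=\sh cm]
 \node[vx] (u) at (0,0) {$u$};      \node[vx] (v) at (3,0) {$v$};
 \node[vx] (f) at (1.5,-1.5) {$f$}; \node[vx] (h) at (1.5,1.8) {$h$};
 \node[vx] (w) at (-1.2,1.8) {$w$}; \node[vx] (y) at (1,0) {$y$};
 \node[vx] (a) at (1.85,-.55) {$a$};\node[vx] (b) at (1.85,.6) {$b$};
 \draw (u)--(f)--(v)--(h)--(w)--(u);
 \draw[thick] (f)--(a)--(v)--(b)--(h) (a)--(y)--(b) (y)--(u);
 \ifnum\pol=0 \draw (u)--(h);
 \else
  \node[vx] (aa) at (.15,1.3) {$a'$}; \node[vx] (yy) at (.55,.65) {$y'$};
  \draw[thick] (h)--(aa)--(w) (aa)--(yy)--(b) (yy)--(u);
 \fi
\end{scope}}
\end{tikzpicture}
\caption{The replacement of an equatorial edge $uv$ (left) and of a polar edge
$uv$ (right).}
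\label{fig:rule}
\end{figure}

\smallskip\noindent{\em The rule} (Fig.~\ref{fig:rule}).
Let $uv$ be a red edge, with $u$ labelled $s$ and $v$ labelled $3-s$. Let $f$
and $h$ be the centers of its square and its hexagon. Delete $uv$, and draw in
the quadrangle $ufvh$ three new vertices $a,b,y$, with
\[
  a \text{ joined to } f,v;\qquad b \text{ joined to } h,v;\qquad
  y \text{ joined to } a,b,u.
\]
Label $b$ by the letter of $uv$, label $a$ by the other red letter, and label
$y$ by~$Y$.

If $uv$ is polar, do one more step. Let $uw$ be the uncolored edge at $u$. It
lies on the same hexagon, and $w$ is labelled $3-s$. Delete the edge $uh$, and
draw in the resulting face $uybhw$ two new vertices $a',y'$, with
\[
  a' \text{ joined to } h,w;\qquad y' \text{ joined to } a',b,u.
\]
Give $a'$ the label of $a$, and $y'$ the label $Y$.

Treat the blue edges in the same way, with $t$, $Z$ and the blue letters in
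place of $s$, $Y$ and the red letters. The quadrangles of different edges have
disjoint interiors. The extra step is done once in each hexagon, and the only
further face it uses is the triangle $uhw$, which belongs to no quadrangle. So
the result is a plane $G_{s,t}$-labelled graph.

\smallskip\noindent{\em Every vertex is satisfied.}
\begin{itemize}
\item
The vertices $a,b,a'$ of a red edge see $3$, $3-s$ and $Y$. The vertices $y,y'$
have degree $3$ and see $A$, $B$ and $s$. The blue case is the same.
\item
A vertex of $\Pi$ sees the other one of $1,2$ along its uncolored edge, and sees
$3$ at the center of its square. From its red edge it gets $Y$ if its label is
$s$, and both $A$ and $B$ otherwise. From its blue edge it gets $Z$ if its label
is $t$, and both $C$ and $D$ otherwise.
\item
The center of a square sees $1$ and $2$. By~(1) it sees all four letters.
\item
The center of a hexagon remains adjacent to five vertices of the hexagon, so it
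sees $1$ and $2$. By~(2) it sees both letters of the color of the hexagon. It
sees the other two letters at the vertices $b$ and $a'$ of its polar edge.
\qed
\end{itemize}
\end{proof}

Lemma~\ref{lem:closure}\,a) now gives planar emulators of $\ca E_5$ and
$\ca F_1$. Lemma~\ref{lem:closure}\,b), applied to $G_{1,1}$ with $X=\{Y,Z\}$,
gives one of $K_7-C_4$. With $X=\{Z\}$ it gives one of $\ca D_3$ plus the edge
$23$, and part a) removes this edge. This completes the proof of
Theorem~\ref{thm:main}.

\section{Conclusion and Further Questions}

The emulator in Proposition~\ref{prop:G} has $24+14+24\cdot3+8\cdot2=126$
vertices, of which $16$ are labelled $Z$. We thus obtain emulators of $\ca D_3$,
$\ca E_5$ and $\ca F_1$ with $110$, $126$ and $126$ vertices, compared with
$126$, $138$ and $142$ in~\cite{cdhk}. For $K_7-C_4$ itself, the emulator
of~\cite{cdhk} is smaller than ours. Two questions suggest themselves.
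\begin{itemize}
\item
The emulator of $\ca C_4$ still has $338$ vertices, as in~\cite{cdhk}. Is there
a much smaller one?
\item
Can a single skeleton, with a rule depending on the graph, serve all eleven
graphs?
\end{itemize}

\end{document}
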